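\documentclass[10pt,oneside]{article}
\usepackage{times,amsthm,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1:}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Time Consistent Assessment Indices are Concave\\ up to a Change of Scale}
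\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Quasiconcavity expresses diversification for assessment indices that are not cash additive, but it is not preserved by the composition on which time consistency rests. We determine when it survives. For an arbitrary filtration, and under continuity and sensitivity conditions, we prove that a quasiconcave time consistent index becomes, after the initial date, a recursion of concave operators under a canonical adapted change of scale. This gives a necessary and sufficient condition on the one-step indices, and a robust Bellman equation with an additive penalty. In the stationary case, diversification at all horizons forces the index to be concave and cash additive, or cash subadditive, in the units of a single utility function. The main tool is a conditional and non-additive version of the Debreu--Koopmans theorem.
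\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The subject of this paper is the structure of dynamic assessment indices, which Bielecki, Cialenco, Drapeau and Karliczek \cite{BCDK} introduced as a common framework for dynamic measures of risk and of performance. Such an index is monotone and local, but it need not be cash additive. When it is expressed through its certainty equivalents $C_t$, one asks it to reconcile two principles:
\begin{itemize}[nosep]
\item[(A)] A mixture of two positions is at least as good as the worse of them;
\item[(B)] A position may be replaced by its certainty equivalent at any later date.
\end{itemize}
The first is quasiconcavity, whose static and conditional duality theory was developed in \cite{CMMM,DK13,FM11,BCDK}. The second is strong time consistency, that is, $C_s=C_s\circ C_t$ for $s\le t$.

For cash additive indices the two principles fit together. Quasiconcavity is then the same as concavity, monotone concave maps can be composed, and in discrete time the one-step indices may be chosen freely \cite{CK11}. Without cash additivity this fails, since a composition of quasiconcave maps need not be quasiconcave \cite{MRG19}. The Bellman principle of \cite[Section~4]{BCDK} starts from an index that is assumed to satisfy both (A) and (B), and it does not say which one-step indices can occur. Recently, Ferrari, Laeven, Rosazza Gianin and Zullino characterized time consistency through level sets \cite{FLRZb} and, for convex cash subadditive risk measures, through the penalty function \cite{FLRZa}. In the latter work they assume convexity precisely because quasiconvexity is unstable under composition and provides no additive penalty.

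We show that concavity is essentially the only way to reconcile (A) and (B). Suppose that $C_0$ is quasiconcave and that the family is regular; it is enough for this that $C_0$ be continuous and strictly monotone and that some information arrive before each positive date. Then there are random utility functions $U_t$, known at time $t$, such that
\[
U_s\big(C_s(X)\big)=\Phi_{s,t}\big(U_t(C_t(X))\big),\qquad 0<s<t,
\]
where the maps $U_t\circ C_t$ and the operators $\Phi_{s,t}$ are all \emph{concave}. Only the first step, out of time $0$, can remain merely quasiconcave, and the converse holds as well. The filtration is arbitrary, time may be discrete or continuous, and no smoothness or law invariance is assumed.

For stationary indices the exception at time $0$ disappears, and the scale is a single deterministic function $u$. The iterates of a one-step certainty equivalent $c$ are quasiconcave at all horizons if and only if
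\[
u\big(c(X)\big)=\min_Q\big\{E_Q[u(X)]+\beta(Q)\big\},
\]
where $Q$ runs over sub-probability measures, and over probability measures if $u$ is unbounded above. These are the variational preferences of \cite{MMR06} and their cash subadditive version \cite{EKR09}. Thus cash (sub)additivity in utility units, the axiom that the quasiconcave theory was designed to avoid, follows from (A), (B) and stationarity. This may be compared with the theorem of Kupper and Schachermayer \cite{KS09}, recently revisited in \cite{BPS26}, where rigidity comes from law invariance. Variational preferences were also singled out by Marinacci, Principi and Stanca \cite{MPS23}, who obtain translation invariance from a monotonicity axiom on consumption streams; no such axiom is used here.

The closest earlier result is the theorem of Debreu and Koopmans \cite{DK82}: if a \emph{sum} of nonconstant functions of separate variables is quasiconcave, then all the terms but at most one are concave. See also \cite{CL86}, Monteiro \cite{Mon99} for integral functionals, and Ararat, Bilir and Mastrogiacomo \cite{ABM22} for an application to conditional risk measures. From this literature we take the idea of compensating a change in one component by a change in another. We also borrow the notion of a least concave utility function, which goes back to de Finetti \cite{dF49} and Debreu \cite{Deb76}; see also \cite{Kan77}. Debreu's theorem concerns one real function that is already known to be concavifiable. Here the sum is replaced by a nonlinear index, concavifiability has to be proved state by state, and the scales of all states must make the aggregator jointly concave. We obtain these facts from a single construction, in the spirit of Perron's method.

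The plan is as follows. Section~\ref{sec:prel} fixes the terminology. Section~\ref{sec:cond} contains the central result, Theorem~\ref{thm:main}, which concerns a single conditioning $\sigma$-algebra. In Section~\ref{sec:dyn} we deduce the structure theorem for dynamic indices, the robust Bellman equation, and a version for cash flows. Section~\ref{sec:stat} classifies stationary indices. The examples in Section~\ref{sec:ex} show that the sensitivity conditions and the exception at time $0$ cannot be removed, and they apply the results to state dependent utility and to $g$-expectations. Three routine proofs are placed in the Appendix. Weaker notions of time consistency, such as those suited to scale invariant indices, are not treated.

\section{Preliminaries}\label{sec:prel}

Let $(\Omega,\sF,P)$ be a probability space and $\sG\subseteq\sF$ a $\sigma$-algebra. Relations between random variables hold almost surely, and $\|\cdot\|$ is the norm of $L^\infty$. The positions form a linear subspace $\cX\subseteq L^\infty(\sF)$ which contains $L^\infty(\sG)$ and is stable under multiplication by elements of $L^\infty(\sG)$.

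A map $F$, defined on a convex set of random variables and with values in $L^0(\sF)$, is called
\begin{itemize}[nosep]
\item \emph{local} if $F(1_AX+1_{A^c}X')=1_AF(X)+1_{A^c}F(X')$ for $A\in\sG$;
\item \emph{monotone} if $X\le X'$ implies $F(X)\le F(X')$, and \emph{strictly monotone} if moreover $F(X)\ne F(X')$ unless $X=X'$;
\item \emph{concave} if $F((1-\lambda)X+\lambda X')\ge(1-\lambda)F(X)+\lambda F(X')$ for $\lambda\in[0,1]$;
\item \emph{quasiconcave} if $F((1-\lambda)X+\lambda X')\ge F(X)\wedge F(X')$ for $\lambda\in[0,1]$;
\item \emph{continuous from above} if $X_j\downarrow X$ implies $F(X_j)\to F(X)$ almost surely.
\end{itemize}
It has the \emph{Lebesgue property} if $F(X_j)\to F(X)$ almost surely whenever $X_j\to X$ boundedly and almost surely. If $F$ is monotone and continuous from above on $L^\infty(\sG)$, then, by considering $\sup_{k\ge j}Y_k$, we get
\begin{equation}\label{eq:fatou}
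F(Y)\ge\limsup_jF(Y_j)\quad\text{whenever $Y_j\to Y$ boundedly and almost surely.}
\end{equation}

The conditional theory uses random weights. For concave maps this makes no difference, as the next lemma shows. Its proof is in Appendix~\ref{app:weights}.

\begin{lemma}\label{lem:weights}
Let $F:\cX\to L^0(\sG)$ be local and monotone. If the concavity inequality holds for rational $\lambda\in[0,1]$, then it holds for all $\sG$-measurable $\lambda$ with values in $[0,1]$.
\end{lemma}

\begin{definition}
A \emph{$\sG$-certainty equivalent} is a local and monotone map $C:\cX\to L^\infty(\sG)$ such that $C(Y)=Y$ for all $Y\in L^\infty(\sG)$. It is a \emph{conditional assessment index} if it satisfies the quasiconcavity inequality for all $\sG$-measurable weights.
\end{definition}

An assessment index in the sense of \cite{BCDK} ranks positions in the same way as its certainty equivalent, under the conditions of \cite[Section~2.4]{BCDK}. We therefore work with certainty equivalents throughout.

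\begin{definition}
A \emph{$\sG$-scale} is a function $U:\Omega\times\bR\to\bR$ which is $\sG$-measurable in $\omega$, and strictly increasing and concave in $y$. Two scales are \emph{equivalent} if they differ by an increasing affine map with $\sG$-measurable coefficients.
\end{definition}

We write $U(Y)$ for $\omega\mapsto U(\omega,Y(\omega))$, and $\cD(U)=\{U(Y):Y\in L^\infty(\sG)\}$. Every $\sG$-measurable variable lying between two elements of $\cD(U)$ belongs to $\cD(U)$. In particular $\cD(U)$ is convex. The inverse $U^{-1}:\cD(U)\to L^\infty(\sG)$ is also taken $\omega$ by $\omega$.

\begin{definition}\label{def:regular}
A monotone function $\alpha:\cX\to\bR$ is \emph{$\sG$-regular} if
\begin{enumerate}[label=(R\arabic*),nosep,leftmargin=3em]
\item\label{R1} $m\mapsto\alpha(X+m)$ is continuous and strictly increasing on $\bR$, for every $X\in\cX$;
\item\label{R2} $\alpha$ is continuous from above on $L^\infty(\sG)$;
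\item\label{R3} $\alpha(y-\varepsilon1_B)<\alpha(y)$ for all $y\in\bR$, $\varepsilon>0$ and $B\in\sG$ with $P[B]>0$;
\item\label{R4} for every $y\in\bR$, the space $\Omega$ is covered by finitely many events $A\in\sG$ such that $\alpha(y+1_{A^c})>\alpha(y)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:regular}
By monotonicity, \ref{R1} implies that $\alpha$ is norm continuous. Condition \ref{R3} is the usual relevance. Condition \ref{R4} says that gains are not disregarded when they miss a small event, and it excludes the worst case index.

Both \ref{R3} and \ref{R4} hold if $\alpha$ is strictly monotone and $\sG$ is not trivial. Condition \ref{R4} also holds if $\sG$ is atomless and $\alpha$ satisfies \ref{R1} and has the Lebesgue property, because then $\alpha(y+1_{A^c})\to\alpha(y+1)$ as $P[A]\to0$. This covers indices built from the Average Value at Risk, which are not strictly monotone.
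\end{remark}

\section{Concave Representation of Conditional Assessment Indices}\label{sec:cond}

In this section we fix a $\sG$-certainty equivalent $C$ and a monotone, quasiconcave and $\sG$-regular function $\alpha:\cX\to\bR$ such that
\begin{equation}\label{eq:consistent}
\alpha(X)=\alpha(C(X)),\qquad X\in\cX.
\end{equation}
Neither quasiconcavity nor continuity is required of $C$.

\subsection{The Least Concave Scale}

\begin{theorem}\label{thm:main}
There exists a $\sG$-scale $U$ with the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item The map $U\circ C$ is concave on $\cX$.
\item Let $H:L^\infty(\sG)\to L^0(\sF)$ be monotone and continuous from above. If $H\circ C$ is concave on $\cX$, then $H\circ U^{-1}$ is concave on $\cD(U)$.
\item The function $\alpha\circ U^{-1}$ is quasiconcave on $\cD(U)$.
\end{enumerate}
Properties \textnormal{(i)} and \textnormal{(ii)} determine $U$ up to equivalence. If $W$ is any $\sG$-scale for which $W\circ C$ is concave, then $W(\omega,\cdot)\circ U(\omega,\cdot)^{-1}$ is concave for almost every $\omega$.
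\end{theorem}

We call $U$ the \emph{least concave scale} of $C$. Up to equivalence it does not depend on $\alpha$. Note that the map $H$ in (ii) is not assumed to be local. This is what will make the aggregators jointly concave in all states.

\begin{remark}\label{rem:identity}
Suppose that $C(X)=X$ on an event $A\in\sG$, for all $X\in\cX$. Let $W$ be the identity on $A$ and equal to $U$ on $A^c$. Then $W\circ C$ is concave, so that $U(\omega,\cdot)^{-1}$ is concave on $A$. Hence $U$ is affine on $A$, and we may take it to be the identity there.
\end{remark}

\subsection{Chains}

A chain is a finite sequence along which every monotone $H$ with $H\circ C$ concave is concave. The smallest chains will turn out to approximate the arithmetic progressions of the scale that we are looking for.

\begin{definition}
A \emph{chain} of length $N\ge1$ from $Y_0$ to $Y_N$ is a family $(Y_k)_{k=0}^N$ in $L^\infty(\sG)$ such that for each $0<k<N$ there are $X^-,X^+\in\cX$, called \emph{witnesses} at $k$, with
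\begin{equation}\label{eq:chain}
C(X^-)\ge Y_{k-1},\qquad C(X^+)\ge Y_{k+1},\qquad C\Big(\frac{X^-+X^+}{2}\Big)=Y_k .
\end{equation}
Put $\Lambda=\mathbb{Q}\cap[0,1]$. If $\lambda\in\Lambda$ and $\lambda N$ is an integer, we call $Y_{\lambda N}$ the \emph{value} of the chain at $\lambda$.
\end{definition}

\begin{lemma}\label{lem:ops}
Chains have the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)},nosep]
\item For $X,X'\in\cX$, the variables $C\big((1-\frac kN)X+\frac kNX'\big)$ form a chain. In particular, arithmetic progressions in $L^\infty(\sG)$ are chains.
\item A chain remains a chain if it is reversed, if it is restricted to consecutive indices, or if its two ends are lowered.
\item \textnormal{(Pasting)} If $(Y_k)$ and $(Z_k)$ are chains of the same length and $A\in\sG$, then $(1_AY_k+1_{A^c}Z_k)$ is a chain.
\item \textnormal{(Splicing)} Let $(Y_k)_{k=0}^N$ and $(Z_k)_{k=i}^j$ be chains, where $0\le i<j\le N$, $Z_i\ge Y_i$ and $Z_j\ge Y_j$. Replacing $Y_k$ by $Y_k\wedge Z_k$ for $i<k<j$ gives a chain.
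\item \textnormal{(Refining)} For every chain $(Y_k)_{k=0}^N$ and every $n\ge1$ there is a chain $(Y'_j)_{j=0}^{nN}$ with $Y'_{nk}=Y_k$ for all $k$.
\end{enumerate}
\end{lemma}

\noindent The proof is given in Appendix~\ref{app:ops}. For $Y,Y'\in L^\infty(\sG)$ and $\lambda\in\Lambda$ we define
\begin{equation}\label{eq:Gamma}
\Gamma_\lambda(Y,Y')=\essinf\big\{\text{values at $\lambda$ of chains from $Y$ to $Y'$}\big\}.
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $Y,Y',Z,Z'\in L^\infty(\sG)$, $a\in\bR$ and $\lambda\in\Lambda$.
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item Every chain satisfies $\alpha(Y_k)\ge\alpha(Y_0)\wedge\alpha(Y_N)$, and if $Y_0,Y_N\ge a$ then $Y_k\ge a$. Consequently, if $Y,Y'\ge a$, then
\[
a\le\Gamma_\lambda(Y,Y')\le(1-\lambda)Y+\lambda Y'.
\]
\item Given finitely many points of $\Lambda$, there is a sequence of chains from $Y$ to $Y'$ whose values at each of these points $\mu$ decrease to $\Gamma_\mu(Y,Y')$.
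\item On the event $\{Y\le Z,\ Y'\le Z'\}$ we have $\Gamma_\lambda(Y,Y')\le\Gamma_\lambda(Z,Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $m=\min_k\alpha(Y_k)$ is smaller than both $\alpha(Y_0)$ and $\alpha(Y_N)$. Let $k$ be the first index at which the minimum is attained, and let $X^\pm$ be witnesses at $k$. By \eqref{eq:consistent} and \eqref{eq:chain}, we have $\alpha(X^-)>m$ and $\alpha(X^+)\ge m$. By \ref{R1} there is $\varepsilon>0$ with $\alpha(X^--\varepsilon)\ge m$. Quasiconcavity and \ref{R1} then give
\[
m\le\alpha\Big(\frac{X^-+X^+}2-\frac\varepsilon2\Big)<\alpha\Big(\frac{X^-+X^+}2\Big)=\alpha(Y_k)=m,
\]
which is absurd.

Now let $Y_0,Y_N\ge a$ and $0<k<N$. Lower both ends to $a$, and replace the chain by the constant chain $a$ on the event $\{Y_k\ge a\}$. The first assertion yields $\alpha(Y_k\wedge a)\ge\alpha(a)$, so that $Y_k\ge a$ by \ref{R3}. The upper bound on $\Gamma_\lambda$ comes from arithmetic progressions.

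(ii) The finitely many essential infima are attained along one countable list of chains. Refine the first chain of the list so that it has values at all the given points. Inductively, refine the current chain and the next chain of the list to a common length, and take their termwise minimum. This is a chain by Lemma~\ref{lem:ops}(d).

(iii) We may assume that $0<\lambda<1$. Paste a chain from $Z$ to $Z'$, on the given event, with the arithmetic progression from $Y$ to $Y'$ on its complement. Then lower the ends to $Y$ and $Y'$.
\end{proof}

Without \ref{R4}, the curve $\lambda\mapsto\Gamma_\lambda(a,b)$ could be flat or could jump. The next lemma rules this out locally, by a compensation argument.

\begin{lemma}\label{lem:nondeg}
For every $y\in\bR$ there is $\delta>0$ such that, whenever $y-\delta\le a<b\le y+\delta$,
\[
\Gamma_\lambda(a,b)>a\quad\text{for all }\lambda\in\Lambda\setminus\{0\},\qquad\text{and}\qquad\sup_{\lambda\in\Lambda,\,\lambda<1}\Gamma_\lambda(a,b)=b .
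\]
\end{lemma}

\begin{proof}
By norm continuity there is $\delta>0$ such that $\alpha(a1_A+(b+1)1_{A^c})>\alpha(b)$ for all $a,b\in[y-\delta,y+\delta]$ and each of the finitely many events $A$ given by \ref{R4}. We fix such $a<b$ and $A$. It suffices to prove both claims on $A$.

\step1 For $Y\in L^\infty(\sG)$ with $Y\ge a$, let
\[
h(Y)=\min\big\{r\ge0:\alpha\big(1_AY+(b+r)1_{A^c}\big)\ge\alpha(b)\big\}\in[0,1].
\]
The minimum exists by norm continuity. The function $h$ is decreasing and $h(b)=0$. By \ref{R3},
\begin{equation}\label{eq:hzero}
a\le Y\le b\ \text{ and }\ h(Y)=0\quad\Longrightarrow\quad Y=b\ \text{ on }A.
\end{equation}
By \ref{R2}, $Y_j\downarrow Y$ implies $h(Y)\le\sup_jh(Y_j)$.

\step2 Consider a chain from $Y\ge a$ to $b$. All its terms are at least $a$. Let $X^\pm$ be witnesses at $k$, and put $r^\pm=h(Y_{k\pm1})$. By \eqref{eq:consistent} and locality of $C$,
\[
\alpha\big(1_AX^\pm+(b+r^\pm)1_{A^c}\big)=\alpha\big(1_AC(X^\pm)+(b+r^\pm)1_{A^c}\big)\ge\alpha(b).
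\]
The midpoint of these two positions has certainty equivalent $1_AY_k+(b+\frac{r^-+r^+}2)1_{A^c}$. Quasiconcavity of $\alpha$ therefore gives $h(Y_k)\le(r^-+r^+)/2$. Thus $k\mapsto h(Y_k)$ is convex. By Lemma~\ref{lem:gamma}(ii) and Step~1,
\begin{equation}\label{eq:hineq}
h\big(\Gamma_\lambda(Y,b)\big)\le(1-\lambda)h(Y),\qquad Y\ge a,\ \lambda\in\Lambda .
\end{equation}

\step3 Let $\Gamma^*=\sup_{\lambda<1}\Gamma_\lambda(a,b)$, so that $a\le\Gamma^*\le b$. By \eqref{eq:hineq}, $h(\Gamma^*)\le1-\lambda$ for all rational $\lambda<1$. Hence $\Gamma^*=b$ on $A$, by \eqref{eq:hzero}.

Finally, let $\lambda>0$, $B=A\cap\{\Gamma_\lambda(a,b)=a\}$ and $Y=a1_B+b1_{B^c}$. Lemma~\ref{lem:gamma}(i) and (iii) show that $\Gamma_\lambda(Y,b)\le Y$. So \eqref{eq:hineq} gives $h(Y)\le(1-\lambda)h(Y)$, that is, $h(Y)=0$. By \eqref{eq:hzero}, $P[B]=0$.
\end{proof}

\subsection{Construction of the Scale}

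\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $n\ge2$ and put $\gamma(\lambda)=\Gamma_\lambda(-n,n)$ for $\lambda\in\Lambda$. The scale will be the inverse of $\gamma$.

\step1 Let $\lambda,\mu,\nu\in\Lambda$ and $\rho=(1-\lambda)\mu+\lambda\nu$. We claim that, for $Y,Y'\in L^\infty(\sG)$,
\begin{align}
\Gamma_\lambda(Y,Y')&\le\gamma(\rho)\quad\text{on }\{Y\le\gamma(\mu),\ Y'\le\gamma(\nu)\},\label{eq:upper}\\
\Gamma_\lambda(Y,Y')&\ge\gamma(\rho)\quad\text{on }\{Y>\gamma(\mu),\ Y'>\gamma(\nu)\},\ \text{ provided that }\mu\ne\nu.\label{eq:lower}
\end{align}
Both claims are clear for $\lambda\in\{0,1\}$, and \eqref{eq:upper} follows from Lemma~\ref{lem:gamma}(i) if $\mu=\nu$. Since chains can be reversed, we may assume that $0<\lambda<1$ and $\mu<\nu$.

By Lemma~\ref{lem:gamma}(iii), it is enough to prove \eqref{eq:upper} for $Y=\gamma(\mu)$ and $Y'=\gamma(\nu)$. Take a chain from $-n$ to $n$ with a value at $\rho$, and refine it so that it also has values at $\mu$ and $\nu$. Restrict it to the part between $\mu$ and $\nu$, and lower the ends to $\gamma(\mu)$ and $\gamma(\nu)$. The value of the new chain at $\lambda$ is the value of the original chain at $\rho$. Taking the essential infimum proves \eqref{eq:upper}.

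For \eqref{eq:lower}, let $(Z_k)_{k=0}^M$ be a chain from $Y$ to $Y'$ with a value at $\lambda$. Let $(Y_k)_{k=0}^N$ be a chain from $-n$ to $n$ with values at $\mu$ and $\nu$. After refining both chains we may assume that $M=(\nu-\mu)N$. Put
\[
E=\{Y\ge Y_{\mu N},\ Y'\ge Y_{\nu N}\}.
\]
By Lemma~\ref{lem:ops}(c) and (d), the chain $(1_EZ_k+1_{E^c}Y_{\mu N+k})_{k=0}^M$ can be spliced into $(Y_k)$ between the indices $\mu N$ and $\nu N$. The result is a chain from $-n$ to $n$ whose value at $\rho$ is at most $Z_{\lambda M}$ on $E$. Hence $\gamma(\rho)\le Z_{\lambda M}$ on $E$. By Lemma~\ref{lem:gamma}(ii), countably many such events $E$ cover the event in \eqref{eq:lower}. Taking the essential infimum over $(Z_k)$ proves the claim.

\step2 We show that, almost surely, $\gamma$ extends to a convex increasing homeomorphism from $[0,1]$ onto $[-n,n]$.

Apply \eqref{eq:lower} to $Y=\gamma(\mu)+\varepsilon$ and $Y'=\gamma(\nu)+\varepsilon$, and use the upper bound in Lemma~\ref{lem:gamma}(i). Letting $\varepsilon\downarrow0$, we see that $\gamma$ is convex on $\Lambda$. Moreover $-n\le\gamma(\lambda)\le-n+2n\lambda$. For small $\delta>0$, Lemmas~\ref{lem:gamma}(iii) and \ref{lem:nondeg} give
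\[
\gamma(\lambda)\ge\Gamma_\lambda(-n,-n+\delta)>-n=\gamma(0),\qquad\lambda>0.
\]
Together with convexity, this shows that $\gamma$ is strictly increasing and extends continuously to $[0,1)$.

It remains to show that $L=\sup_{\lambda<1}\gamma(\lambda)$ equals $n$. If not, the support of the law of $L$ contains a point $y<n$. Choose $\delta\le n-y$ as in Lemma~\ref{lem:nondeg}, and put $a=y-\delta$ and $b=y+\delta$. For some rational $\mu<1$, the event $E=\{\gamma(\mu)\ge a,\ L<b\}$ has positive probability. By \eqref{eq:upper} with $\nu=1$,
\[
\Gamma_\lambda(a,b)\le\gamma\big((1-\lambda)\mu+\lambda\big)\le L<b\quad\text{on }E,\text{ for all }\lambda\in\Lambda\setminus\{1\}.
\]
This contradicts Lemma~\ref{lem:nondeg}.

\step3 Let $U_n(\omega,\cdot):[-n,n]\to[0,1]$ be the inverse of $\gamma$. It is concave, strictly increasing and continuous. It is also $\sG$-measurable, since $U_n(y)=\sup\{\lambda\in\Lambda:\gamma(\lambda)\le y\}$.

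Suppose that $Y$ and $Y'$ take values in $I_n=[-n+1,n-1]$. Then so does $\Gamma_\lambda(Y,Y')$, and both $U_n(Y)$ and $U_n(Y')$ lie strictly between $0$ and $1$. Approximate these two numbers by rationals $\mu$ and $\nu$, from above in \eqref{eq:upper} and from below, with $\mu\ne\nu$, in \eqref{eq:lower}. This gives
\begin{equation}\label{eq:Un}
U_n\big(\Gamma_\lambda(Y,Y')\big)=(1-\lambda)U_n(Y)+\lambda U_n(Y').
\end{equation}

For $m>n$ the same identity holds with $U_m$. Take $\lambda=1/2$ and let $Y,Y'$ run over the rational constants in $I_n$. We find that, almost surely, the continuous function $U_m\circ U_n^{-1}$ preserves midpoints on a dense subset of $U_n(I_n)$. It is therefore affine on that interval. Consequently the formula
\[
U(y)=\frac{U_n(y)-U_n(0)}{U_n(1)-U_n(0)},\qquad y\in I_n,\ n\ge2,
\]
consistently defines a $\sG$-scale; on the exceptional null set we put $U(y)=y$. By \eqref{eq:Un},
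\begin{equation}\label{eq:key}
\Gamma_\lambda(Y,Y')=U^{-1}\big((1-\lambda)U(Y)+\lambda U(Y')\big),\qquad Y,Y'\in L^\infty(\sG),\ \lambda\in\Lambda .
\end{equation}

\step4 We verify (i)--(iii). By Lemma~\ref{lem:ops}(a),
\[
C\big((1-\lambda)X+\lambda X'\big)\ge\Gamma_\lambda\big(C(X),C(X')\big),\qquad\lambda\in\Lambda .
\]
Together with \eqref{eq:key} and Lemma~\ref{lem:weights}, this proves (i).

Let $H$ be as in (ii). Along any chain, \eqref{eq:chain} gives
\[
H(Y_k)\ge\tfrac12H(C(X^-))+\tfrac12H(C(X^+))\ge\tfrac12H(Y_{k-1})+\tfrac12H(Y_{k+1}).
\]
So $k\mapsto H(Y_k)$ is concave. By Lemma~\ref{lem:gamma}(ii) and continuity from above,
\[
H\big(\Gamma_\lambda(Y,Y')\big)\ge(1-\lambda)H(Y)+\lambda H(Y').
\]
In the same way, Lemma~\ref{lem:gamma}(i) and \ref{R2} give $\alpha(\Gamma_\lambda(Y,Y'))\ge\alpha(Y)\wedge\alpha(Y')$. In view of \eqref{eq:key}, these are (ii) and (iii) for rational weights. The right-hand side of \eqref{eq:key} is uniformly bounded and almost surely continuous in $\lambda$, so that real weights follow from \eqref{eq:fatou}.

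\step5 Let $W$ be a scale with $W\circ C$ concave, and let $U$ be any scale satisfying (i) and (ii). Apply (ii) to $H=W$ and to rational constants. By density and continuity, $W(\omega,\cdot)\circ U(\omega,\cdot)^{-1}$ is concave for almost every $\omega$. If $W$ satisfies (ii) as well, then the inverse of this increasing function is also concave. The function is then affine, and $W$ is equivalent to $U$.
\end{proof}

\section{Dynamically Consistent Assessment Indices}\label{sec:dyn}

Let $\bT\subseteq[0,\infty)$ contain $0$ and at least one other date, and let $(\sF_t)_{t\in\bT}$ be a filtration with $\sF_0$ trivial. We assume that $\cX$ satisfies the conditions of Section~\ref{sec:prel} for each $\sF_t$.

\subsection{The Structure Theorem}

\begin{definition}
A \emph{dynamic certainty equivalent} is a family $(C_t)_{t\in\bT}$, where $C_t$ is an $\sF_t$-certainty equivalent and $C_s=C_s\circ C_t$ for $s\le t$. It is \emph{regular} if $C_0$ is $\sF_t$-regular for every $t>0$, and $C_s$ is continuous from above on $L^\infty(\sF_t)$ for all $s<t$.
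\end{definition}

\begin{remark}\label{rem:dynreg}
The family is regular if $\sF_t$ is nontrivial for $t>0$, and $C_0$ is strictly monotone, norm continuous and continuous from above. Indeed, suppose that $Y_j\downarrow Y$, and let $L=\lim_jC_s(Y_j)\ge C_s(Y)$. Then $C_0(L)\le\lim_jC_0(Y_j)=C_0(C_s(Y))$, so that $L=C_s(Y)$. The rest follows from Remark~\ref{rem:regular}.
\end{remark}

\begin{theorem}\label{thm:structure}
For a regular dynamic certainty equivalent the following are equivalent.
\begin{enumerate}[label=\textnormal{(\roman*)},nosep]
\item $C_0$ is quasiconcave.
\item Every $C_t$ is a conditional assessment index.
\item There are $\sF_t$-scales $U_t$, $t>0$, such that $U_t\circ C_t$ is concave on $\cX$, the operator
\[
\Phi_{s,t}=U_s\circ C_s\circ U_t^{-1}:\cD(U_t)\to\cD(U_s)
\]
is concave for $0<s<t$, and $\Phi_{0,t}=C_0\circ U_t^{-1}$ is quasiconcave for $t>0$.
\end{enumerate}
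In this case one may take for $U_t$ the least concave scale of $C_t$. The operators are monotone and satisfy $\Phi_{r,t}=\Phi_{r,s}\circ\Phi_{s,t}$ for $0\le r<s<t$.
\end{theorem}

\begin{proof}
Assume (i). For $t>0$, Theorem~\ref{thm:main} applies with $\sG=\sF_t$, $C=C_t$ and $\alpha=C_0$. Let $U_t$ be the resulting scale. Then $U_t\circ C_t$ is concave and $\Phi_{0,t}$ is quasiconcave. For $0<s<t$, the restriction $H$ of $U_s\circ C_s$ to $L^\infty(\sF_t)$ is monotone and continuous from above, and $H\circ C_t=U_s\circ C_s$ is concave. So $\Phi_{s,t}=H\circ U_t^{-1}$ is concave by Theorem~\ref{thm:main}(ii). This proves (iii).

Assume (iii). For $t>0$, Lemma~\ref{lem:weights} shows that $U_t\circ C_t$ is concave for $\sF_t$-measurable weights, so that $C_t$ is a conditional assessment index. Moreover $C_0=\Phi_{0,t}\circ(U_t\circ C_t)$ is a monotone quasiconcave function of a concave map, and hence is quasiconcave. This proves (ii), which contains (i). The last sentence of the theorem follows from the definitions.
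\end{proof}

In discrete time we obtain an exact description of the one-step indices that can be composed.

\begin{corollary}\label{cor:onestep}
Let $\bT=\{0,\dots,T\}$ and $\cX=L^\infty(\sF_T)$. Let $c_t:L^\infty(\sF_{t+1})\to L^\infty(\sF_t)$ be $\sF_t$-certainty equivalents, and suppose that the family $C_t=c_t\circ\dots\circ c_{T-1}$, with $C_T$ the identity, is regular. It consists of conditional assessment indices if and only if there are $\sF_t$-scales $U_1,\dots,U_T$, with $U_T$ the identity, such that $U_t\circ c_t\circ U_{t+1}^{-1}$ is concave for $1\le t<T$ and $c_0\circ U_1^{-1}$ is quasiconcave.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm:structure} and Remark~\ref{rem:identity}. Conversely, a monotone concave map composed with a concave map is concave. By backward induction $U_t\circ C_t$ is concave for $t\ge1$, and then $C_0$ is quasiconcave.
\end{proof}

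\subsection{Robust Representation}

For a single conditional index, the robust representation involves a risk function of two variables, which in general does not split into an expectation and a penalty \cite{FM11,BCDK}. For time consistent indices the change of scale restores this splitting.

Take the scales of Theorem~\ref{thm:structure}, normalized by $U_t(0)=0$. For $0<s<t$, let $\cZ_{s,t}$ be the set of nonnegative $D\in L^0(\sF_t)$ such that $E[D|V|\mid\sF_s]<\infty$ for all $V\in\cD(U_t)$. For $D\in\cZ_{s,t}$ define the penalty
\[
\beta_{s,t}(D)=\esssup_{V\in\cD(U_t)}\big\{\Phi_{s,t}(V)-E[DV\mid\sF_s]\big\}.
\]

\begin{theorem}\label{thm:dual}
Let $(C_t)$ be regular with $C_0$ quasiconcave, and let $0<s<t$. If $C_s$ has the Lebesgue property on $L^\infty(\sF_t)$, then
\begin{equation}\label{eq:bellman}
U_s\big(C_s(X)\big)=\essinf_{D\in\cZ_{s,t}}\Big\{E\big[D\,U_t(C_t(X))\mid\sF_s\big]+\beta_{s,t}(D)\Big\},\qquad X\in\cX,
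\end{equation}
and the essential infimum is attained.
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_{s,t}$, $Y=C_t(X)$ and $V=U_t(Y)$. The left-hand side of \eqref{eq:bellman} is $\Phi(V)$, so the inequality ``$\le$'' follows from the definition of $\beta_{s,t}$. We construct a minimizer.

\step1 Let $e=U_t(Y+1)-V>0$. By concavity, $V-e\ge U_t(Y-1)$. Hence
\[
\Psi(Z)=\Phi(V+eZ)-\Phi(V)
\]
is defined on the unit ball of $L^\infty(\sF_t)$. It is concave, monotone and $\sF_s$-local, it vanishes at $0$, and it has the Lebesgue property. Put $\eta=1/(1+\Psi(1)-\Psi(-1))$. The real function $\psi(Z)=E[\eta\Psi(Z)]$ is concave and bounded on the unit ball, so it has a continuous linear supergradient $\ell$ at $0$. Monotonicity of $\psi$ implies that $\ell$ is positive. If $B_j\downarrow\emptyset$, then
\[
0\le\ell(1_{B_j})\le-\psi(-1_{B_j})\to0 .
\]
Therefore $\ell(Z)=E[D'Z]$ for some nonnegative $D'\in L^1(\sF_t)$. Applying $\psi\le\ell$ to $1_AZ$ for all $A\in\sF_s$, we obtain
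\begin{equation}\label{eq:super}
\eta\Psi(Z)\le E[D'Z\mid\sF_s],\qquad\|Z\|\le1.
\end{equation}

\step2 Let $D=D'/(\eta e)$. Take $V'=U_t(Y')\in\cD(U_t)$ and put $Z=(V'-V)/e$. Concavity of $U_t$ gives $Z\le1\vee\|Y'-Y\|$, so that $Z_k=Z\vee(-k)$ is bounded for each $k\ge1$. The variable $V+eZ_k$ lies between $V'$ and $V\vee V'$, and thus belongs to $\cD(U_t)$. Choose $K\ge1\vee\|Z_k\|$. Monotonicity, concavity and \eqref{eq:super} yield
\[
\Phi(V')-\Phi(V)\le\Phi(V+eZ_k)-\Phi(V)\le K\Psi(Z_k/K)\le\eta^{-1}E[D'Z_k\mid\sF_s].
\]
Let $k\to\infty$. By monotone convergence, $E[D|V'-V|\mid\sF_s]<\infty$ and
\[
\Phi(V')-\Phi(V)\le E[D(V'-V)\mid\sF_s].
\]
Since $V'=0$ is allowed, it follows that $D\in\cZ_{s,t}$. The last inequality then says that $\beta_{s,t}(D)=\Phi(V)-E[DV\mid\sF_s]$.
\end{proof}

\subsection{Assessment Indices for Stochastic Processes}

For cash flows, the present payment can compensate for changes in the future ones, so no randomness is needed. Let $\bT=\{0,\dots,T\}$. Consider monotone and $\sF_t$-local maps $c_t:L^\infty(\sF_t)\times L^\infty(\sF_{t+1})\to L^\infty(\sF_t)$ with $c_t(y,y)=y$ for $y\in L^\infty(\sF_t)$. For a bounded adapted process $X$ put
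\[
C_T(X)=X_T,\qquad C_t(X)=c_t\big(X_t,C_{t+1}(X)\big),\quad t<T.
\]

\begin{corollary}\label{cor:processes}
Suppose that $C_0$ is strictly monotone and has the Lebesgue property. Then $C_0$ is quasiconcave if and only if there are $\sF_t$-scales $U_1,\dots,U_T$, with $U_T$ the identity, such that
\[
(x,V)\longmapsto U_t\big(c_t(x,U_{t+1}^{-1}(V))\big)
\]
is jointly concave for $1\le t<T$, and $(x,V)\mapsto c_0(x,U_1^{-1}(V))$ is jointly quasiconcave.
\end{corollary}

\begin{proof}
Following \cite{AFP12} and \cite[Section~3.1]{BCDK}, we regard processes as random variables on $\Omega\times\bT$, equipped with the product of $P$ and the uniform law. Let $\mathscr{O}^t$ be the $\sigma$-algebra generated by the adapted processes that are constant from time $t$ on. It is nontrivial for $t\ge1$. The maps
\[
X\longmapsto\big(X_0,\dots,X_{t-1},C_t(X),\dots,C_t(X)\big)
\]
form a dynamic certainty equivalent for $(\mathscr{O}^t)$, which is regular by Remark~\ref{rem:dynreg}. If $C_0$ is quasiconcave, then by Remark~\ref{rem:identity} the least concave scale at time $t\ge1$ may be taken to be the identity on $\Omega\times\{0,\dots,t-1\}$. On the complement it is given by an $\sF_t$-scale $U_t$. Theorem~\ref{thm:structure} now gives the stated conditions. The converse follows by backward induction, as in Corollary~\ref{cor:onestep}.
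\end{proof}

\section{Stationary Assessment Indices}\label{sec:stat}

We now let the same one-step index act at every date. Let $(S,\mathscr{S},\nu)$ be a probability space, divided into a set $S_0$ of terminal states and a set $S_1$ of continuation states, with $\nu(S_1)>0$. The case $S_0=\emptyset$ describes terminal payoffs. The case of a single terminal state will describe cash flows.

Let $\sigma_1,\sigma_2,\dots$ be the coordinates on $(\Omega,P)=(S,\nu)^{\mathbb{N}}$, and let $\tau$ be the first $k$ with $\sigma_k\in S_0$. We put
\[
\sF_n=\sigma(\sigma_{k\wedge\tau}:1\le k\le n),\qquad\cX=\bigcup_{n\ge0}L^\infty(\sF_n),
\]
and we identify $L^\infty(\sF_1)$ with $L^\infty(\nu)$. If $X\in L^\infty(\sF_{n+1})$, then the section $X^s=X(s,\cdot)$ belongs to $L^\infty(\sF_n)$, and it is constant for $s\in S_0$.

Throughout this section, $c:L^\infty(\nu)\to\bR$ is a monotone function with the Lebesgue property, such that $c(y)=y$ for $y\in\bR$. We assume that $c$ satisfies \ref{R3} and \ref{R4} for $\mathscr{S}$, and that $c(Y)<c(Y')$ whenever $Y<Y'$ almost surely. These last three conditions hold if $c$ is strictly monotone and $\mathscr{S}$ is nontrivial. The next lemma is proved in Appendix~\ref{app:iterate}.

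\begin{lemma}\label{lem:iterate}
The recursion
\[
\alpha(y)=y\ \text{ for }y\in\bR,\qquad\alpha(X)=c\big(s\mapsto\alpha(X^s)\big),
\]
defines a monotone $\sF_1$-regular function $\alpha:\cX\to\bR$. The map $C(X)=\alpha(X^{\sigma_1})$ is an $\sF_1$-certainty equivalent, and $\alpha=c\circ C=\alpha\circ C$.
\end{lemma}

Given a strictly increasing concave function $u:\bR\to\bR$, we denote by $\bar u$ the $\sF_1$-scale that equals $u$ on $S_1$ and is the identity on $S_0$.

\begin{theorem}\label{thm:stat}
The index $\alpha$ is quasiconcave on $\cX$ if and only if there is a strictly increasing concave function $u:\bR\to\bR$ such that $\varphi=u\circ c\circ\bar u^{-1}$ is concave on $\cD(\bar u)$. In this case $u\circ\alpha$ is concave.
\end{theorem}

\begin{proof}
Suppose that such a function $u$ exists. Then $u\circ\alpha$ is concave on $L^\infty(\sF_0)=\bR$. If it is concave on $L^\infty(\sF_n)$, then $\bar u\circ C$ is concave on $L^\infty(\sF_{n+1})$, and so is $u\circ\alpha=\varphi\circ\bar u\circ C$. Thus $u\circ\alpha$ is concave on $\cX$, and $\alpha$ is quasiconcave.

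Conversely, let $\alpha$ be quasiconcave, and let $U$ be the least concave scale of $C$ given by Theorem~\ref{thm:main}. By Remark~\ref{rem:identity} we may assume that $U$ is the identity on $S_0$.

\step1 Choose a probability $\pi$ on $S_1$, equivalent to the restriction of $\nu$, under which the countably many variables $U(\cdot,n)$, $n\in\mathbb{Z}$, are integrable. Then
\[
u(y)=\int_{S_1}U(s,y)\,\pi(ds)
\]
is finite, strictly increasing and concave. For $X\in\cX$ let $\hat X(s,\omega)=1_{S_1}(s)X(\omega)$. The map $X\mapsto\hat X$ is linear, and $C(\hat X)=\alpha(X)$ on $S_1$. Write the concavity inequality for $U\circ C$ at such positions and integrate it with respect to $\pi$. This shows that $u\circ\alpha$ is concave. Applying this to sections, we see that $\bar u\circ C$ is concave.

\step2 By Theorem~\ref{thm:main}, the function $u\circ U(s,\cdot)^{-1}$ is concave for almost every $s\in S_1$. Hence, for $a<y<b$,
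\[
\big(u(y)-u(a)\big)\big(U(s,b)-U(s,a)\big)\ge\big(u(b)-u(a)\big)\big(U(s,y)-U(s,a)\big).
\]
The two sides have the same integral with respect to $\pi$. So for almost every $s\in S_1$ equality holds for all rational $a<y<b$, and $U(s,\cdot)$ is an increasing affine transform of $u$. Therefore $\bar u$ is equivalent to $U$, and it is itself a least concave scale of $C$.

\step3 The function $H=u\circ c$ is monotone and continuous from above, and $H\circ C=u\circ\alpha$ is concave. By Theorem~\ref{thm:main}(ii), $\varphi=H\circ\bar u^{-1}$ is concave.
\end{proof}

For terminal payoffs, the concave function $\varphi$ preserves constants. This forces the variational form. For a finite measure $Q$ we write $E_Q$ for the integral.

\begin{theorem}\label{thm:variational}
Let $S_0=\emptyset$. The iterates of $c$ are quasiconcave at all horizons, that is, $\alpha$ is quasiconcave on $\cX$, if and only if
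\begin{equation}\label{eq:variational}
u\big(c(X)\big)=\min_{Q\ll\nu,\ Q(S)\le1}\big\{E_Q[u(X)]+\beta(Q)\big\},\qquad X\in L^\infty(\nu),
\end{equation}
for a strictly increasing concave $u:\bR\to\bR$ and a function $\beta$ with values in $(-\infty,\infty]$.

In this case there is a probability $Q_0\ll\nu$ such that $u(c(X))\le E_{Q_0}[u(X)]$ for all $X$. If $u$ is unbounded above, then $\beta$ is infinite off the probability measures, and $u\circ c\circ u^{-1}$ is cash additive.
\end{theorem}

\begin{proof}
If \eqref{eq:variational} holds, then $\varphi=u\circ c\circ u^{-1}$ is a minimum of affine functions, and Theorem~\ref{thm:stat} applies.

Conversely, take $u$ and $\varphi$ from Theorem~\ref{thm:stat}, and let $b=\sup u$. Since $\inf u=-\infty$, the domain of $\varphi$ is the open set $\{V\in L^\infty(\nu):\esssup V<b\}$. On this set $\varphi$ is concave, monotone and locally bounded, so it has a supergradient at every point. As in Step~1 of the proof of Theorem~\ref{thm:dual}, monotonicity and the Lebesgue property of $c$ show that each supergradient is a finite measure $Q\ll\nu$. Hence
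\[
\varphi(V)=\min_Q\{E_Q[V]+\beta(Q)\},\qquad\text{where}\quad\beta(Q)=\sup_{V'}\{\varphi(V')-E_Q[V']\}.
\]
Since $\varphi(v)=v$ for constants $v<b$, we have $\beta(Q)\ge v(1-Q(S))$ for all $v<b$. Thus $\beta(Q)=\infty$ if $Q(S)>1$. When $b=\infty$, we also get $\beta(Q)=\infty$ if $Q(S)<1$.

Finally, let $Q_0$ be a supergradient at a constant $v<b$, so that $\varphi(V)\le v+E_{Q_0}[V-v]$. Constants $V$ on both sides of $v$ give $Q_0(S)=1$. Hence $\varphi\le E_{Q_0}$.
\end{proof}

\begin{remark}
Suppose instead that $S_0$ is a single atom, and write $c(Y)=W(x,Y')$, where $x$ is the value of $Y$ on $S_0$ and $Y'$ is its restriction to $S_1$. The elements of $\cX$ are then the bounded adapted cash flows that become constant after finitely many dates; the payment at date $k$ is the value on $\{\tau=k+1\}$. The index $\alpha$ is the recursive utility of Koopmans \cite{Koo60} with aggregator $W$, measured in equivalent constant cash flows. Theorem~\ref{thm:stat} says that these preferences are convex if and only if
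\[
(x,V)\longmapsto u\big(W(x,u^{-1}(V))\big)
\]
is jointly concave for some strictly increasing concave $u$. In the present setting, therefore, the customary assumption of a concave aggregator, made for instance in \cite{LS84}, involves no loss of generality.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{The Role of the Hypotheses}

Let $\kappa(y)=\frac14\big(1+(y^{1/3}\wedge1)\vee(-1)\big)$, which is continuous and nondecreasing with values in $[0,\frac12]$. For $x\in\bR^2$, define $c(x)$ as the unique solution $y$ of
\[
y+\kappa(y)\,\frac{|x_1-x_2|}2=\frac{x_1+x_2}2 .
\]
The function $c$ is continuous and strictly monotone, and $c(y,y)=y$. It is quasiconcave, because $c(x)\ge y$ if and only if $x_1+x_2-\kappa(y)|x_1-x_2|\ge2y$.

However, $u\circ c$ is not concave for any strictly increasing $u$. Indeed, such a function $u$ would be concave, as one sees on the diagonal, and hence locally Lipschitz. The function $f(t)=c(t+1,t-1)$ is strictly increasing, and $|f(t)|\le64|t-\frac14|^3$ near $t=\frac14$. So $u\circ f$ would be concave and strictly increasing with a vanishing derivative at $\frac14$, which is impossible.

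This has three consequences.
\begin{itemize}
\item The exception at time $0$ in Theorem~\ref{thm:structure} is needed: take one period, two states and $C_0=c$.
\item Condition \ref{R4} cannot be dropped from Theorem~\ref{thm:main}. Let $\sG$ have two atoms, each consisting of two states. Let $C$ act as $c$ on both atoms, and let $\alpha$ be the smaller of the two values. Then $\alpha$ is quasiconcave and satisfies \ref{R1}--\ref{R3}, but no scale makes $C$ concave.
\item Condition \ref{R3} cannot be dropped either. Let $\sG$ have three atoms. On the first two, which are single states, let $C$ be the identity, and let $\alpha$ be the average of these two values. On the third, which consists of two states, let $C$ act as $c$. Then \ref{R1}, \ref{R2} and \ref{R4} hold, and again there is no scale.
\end{itemize}

The change of scale is also indispensable, because \emph{a concave certainty equivalent is cash additive}. To see this, let $Y\in L^\infty(\sG)$ and $0<\lambda<1$. From $X+Y\ge(1-\lambda)X+\lambda(Y/\lambda-\|X\|)$ we get
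\[
C(X+Y)\ge(1-\lambda)C(X)+Y-\lambda\|X\| .
\]
Letting $\lambda\downarrow0$ gives $C(X+Y)\ge C(X)+Y$, and the same inequality for the pair $X+Y$ and $-Y$ gives equality.

\subsection{State Dependent Utility}

Let $S=\{1,2\}$ and $S_0=\emptyset$. Let $u_1$ and $u_2$ be concave functions on $\bR$ with continuous positive derivatives, and put
\[
c(x)=(u_1+u_2)^{-1}\big(u_1(x_1)+u_2(x_2)\big).
\]
This one-step index is quasiconcave, continuous and strictly monotone. We claim that \emph{its iterates are quasiconcave at all horizons if and only if $u_2$ is an affine transform of $u_1$}.

If $u_2$ is such a transform, then $\alpha$ is the certainty equivalent of a concave expected utility. Conversely, Theorem~\ref{thm:variational} gives $u$ and $q\in[0,1]$ such that
\[
u(c(x))\le q\,u(x_1)+(1-q)\,u(x_2),
\]
with equality on the diagonal. Differentiate in $x_1$ at a point $(y,y)$ where $u$ is differentiable. Since $u'(y)>0$, we obtain $u_1'(y)/(u_1'(y)+u_2'(y))=q$. This holds on a dense set, and hence everywhere. So state dependent utility is incompatible with diversification over long horizons, however risk averse the functions $u_1$ and $u_2$ may be.

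\subsection{$g$-Expectations}

Let $(\sF_t)_{t\in[0,T]}$ be the augmented filtration of a Brownian motion $B$. Let $g(t,y,z)$ be progressively measurable and uniformly Lipschitz in $(y,z)$, with $g(t,y,0)=0$. For $X\in L^\infty(\sF_T)$ let $C_t(X)=Y_t$, where $(Y,Z)$ is the square integrable solution of
\[
Y_t=X+\int_t^Tg(r,Y_r,Z_r)\,dr-\int_t^TZ_r\,dB_r .
\]
We use the following standard facts \cite{EPQ97,CHMP02}. The family $(C_t)$ is a dynamic certainty equivalent with continuous paths. The function $C_0$ is strictly monotone and Lipschitz for the $L^2$ norm. Finally, $E\int_0^T|Z_r|^2\,dr\le K\,E[X^2]$ for a constant $K$.

\begin{proposition}
If $C_0$ is quasiconcave, then every $C_t$ is concave and cash additive.
\end{proposition}

\begin{proof}
The family is regular by Remark~\ref{rem:dynreg}. Fix $t>0$ and real numbers $a,b$. For $0<h<t$, let $A_h$ be the event that the first component of $B_t-B_{t-h}$ is positive, and put
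\[
X_h=a1_{A_h}+b1_{A_h^c},\qquad X_h'=b1_{A_h}+a1_{A_h^c}.
\]
Since $|g(r,y,z)|$ is bounded by a multiple of $|z|$, the bound on $Z$ shows that $C_{t-h}(X_h)$ differs from $E[X_h\mid\sF_{t-h}]=(a+b)/2$ by $O(\sqrt h)$ in $L^2$. Hence $C_0(X_h)\to(a+b)/2$ as $h\downarrow0$, and the same holds for $X_h'$.

The midpoint of $X_h$ and $X_h'$ in the scale $U_t$ of Theorem~\ref{thm:structure} does not depend on $h$. It equals
\[
M=U_t^{-1}\Big(\frac{U_t(a)+U_t(b)}2\Big)\le\frac{a+b}2 .
\]
Quasiconcavity of $\Phi_{0,t}$ gives $C_0(M)\ge(a+b)/2$, so that $M=(a+b)/2$ by strict monotonicity. Since $a$ and $b$ are arbitrary, $U_t$ is affine. Thus $C_t$ is concave, and therefore cash additive. The case $t=0$ follows by letting $t\downarrow0$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:weights}}\label{app:weights}

By locality, the concavity inequality holds for $\sG$-measurable weights with finitely many rational values. Given a general weight $\lambda$, choose such weights $\lambda_j$ with $|\lambda-\lambda_j|\le1/j$. Write $X_\lambda=(1-\lambda)X+\lambda X'$ and $M=\|X\|\vee\|X'\|$. Then
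\[
X_\lambda\ge X_{\lambda_j}-\frac{2M}j\ge\Big(1-\frac1j\Big)X_{\lambda_j}+\frac1j(-3M).
\]
Consequently,
\[
F(X_\lambda)\ge\Big(1-\frac1j\Big)\big((1-\lambda_j)F(X)+\lambda_jF(X')\big)+\frac1jF(-3M),
\]
and it remains to let $j\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:ops}}\label{app:ops}

For (a), the two neighbouring points of the segment are witnesses. Part (b) is immediate from \eqref{eq:chain}. For (c), paste the witnesses along $A$ and use locality of $C$.

For (d), at an index $i<k<j$ use the witnesses of $Y_k$ on $\{Y_k\le Z_k\}$, and those of $Z_k$ on the complement. At all other indices keep the witnesses of $Y_k$. The inequalities in \eqref{eq:chain} persist, because every new term is at most $Y_k$, and is also at most $Z_k$ when $i\le k\le j$.

For (e), use an arithmetic progression if $N=1$. Let $N\ge2$. For $0<k<N$, let $X_k(\cdot)$ be the affine function on $[n(k-1),n(k+1)]$ whose values at the left and right endpoints are the witnesses $X^-$ and $X^+$ at $k$. Put $Y_0'=Y_0$, $Y'_{nN}=Y_N$, and
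\[
Y_j'=\min\big\{C(X_k(j)):0<k<N,\ |j-nk|<n\big\},\qquad0<j<nN.
\]
The minimum is over one or two indices, and $Y'_{nk}=Y_k$. We have
\[
Y_j'\le C(X_k(j))\quad\text{whenever }0<k<N\text{ and }|j-nk|\le n .
\]
This holds by definition if $|j-nk|<n$, and by \eqref{eq:chain} if $|j-nk|=n$. So, on the event in $\sG$ where the minimum defining $Y'_j$ is attained at $k$, the positions $X_k(j-1)$ and $X_k(j+1)$ satisfy \eqref{eq:chain} at $j$. Pasting them gives witnesses at $j$. \qed

\subsection{Proof of Lemma~\ref{lem:iterate}}\label{app:iterate}

We show by induction on $n$ that $\alpha$ is well defined on $L^\infty(\sF_n)$, is monotone, has the Lebesgue property, and satisfies $\alpha(X+m)>\alpha(X)$ for real $m>0$. This is clear for $n=0$.

Assume it for $n$, and take a bounded version of $X\in L^\infty(\sF_{n+1})$. The map $s\mapsto X^s$ is strongly measurable as a map into $L^1(\sF_n)$. Its values lie in a ball of $L^\infty(\sF_n)$, on which $\alpha$ is $L^1$-continuous by the Lebesgue property. Hence $s\mapsto\alpha(X^s)$ is bounded and measurable. By Fubini's theorem, its class does not depend on the version of $X$. So the recursion defines $\alpha$ on $L^\infty(\sF_{n+1})$, and this definition extends the previous one.

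Again by Fubini's theorem, almost sure inequalities and almost sure convergence pass to almost every section. The three properties at level $n+1$ therefore follow from those at level $n$ and from the assumptions on $c$.

In particular \ref{R1} holds. Since $\alpha=c$ on $L^\infty(\sF_1)$, so do \ref{R2}--\ref{R4}. The assertions about $C$ follow directly from its definition. \qed

\end{document}
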